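\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Averaged curvature and modified log-Sobolev inequalities]
{Averaged curvature, modified log-Sobolev inequalities and the infimum convolution conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in the Brascamp--Lieb inequality, and in its entropic version, the curvature
of a convex measure $\mu$ can be evaluated at an independent sample instead of at the point
where the test function is differentiated. This leads to the inequality
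$$
\Ent_\mu(e^f)\le \int_{\R^n}\Lambda_\mu(C\nabla f)\,e^f\,d\mu ,
$$
where $\Lambda_\mu$ is the centered logarithmic Laplace transform, and to the infimum
convolution conjecture of Lata{\l}a and Wojtaszczyk, for all measures with potential
$\sum_j\psi_j(\ip{a_j}{x})$. Here the vectors $a_j$ are arbitrary, the $\psi_j''$ are
Muckenhoupt weights, and $C$ depends only on their $A_2$ constant. We also prove both
inequalities for the density $e^{-\|x\|^\alpha}$, where $\|\cdot\|$ is the norm of any
finite-dimensional subspace of $L^\alpha$, $1<\alpha<\infty$, with $C$ depending only on
$\alpha$. The optimal concentration inequality for the unit balls of these spaces follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=e^{-V}dx$ be a convex (that is, log-concave) probability measure on $\R^n$.
A modified log-Sobolev inequality is an estimate of the form
\begin{equation}\label{MLSI}
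\Ent_\mu(e^f)\le\int_{\R^n}\Phi(\nabla f)\,e^f\,d\mu
\end{equation}
with a convex function $\Phi$, where
$\Ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$.
Quadratic $\Phi$ gives the classical inequality of Gross. Let $1/\alpha+1/\beta=1$.
The measure with potential $\sum_i|x_i|^\alpha$ satisfies (\ref{MLSI}) with
\begin{equation}\label{GGM}
\Phi(\theta)=C_\alpha\sum_{i=1}^n\bigl(\theta_i^2+|\theta_i|^\beta\bigr)
\end{equation}
if $1<\alpha\le2$ (see \cite{GGM}), and with $\Phi(\theta)=C_\alpha\sum_i|\theta_i|^\beta$
if $\alpha\ge2$ (see \cite{BZ}).

Much less is known without a product structure. The criteria of \cite{BL} and \cite{CGH}
need uniform convexity of $V$, which fails in the range $\alpha<2$. The isoperimetric
method of Kolesnikov \cite{Kol} reaches this range and applies to every convex measure with
$e^{\varepsilon|x|^\alpha}\in L^1(\mu)$. However, it produces a radial $\Phi$ and constants
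that in general depend on the dimension. It is natural to ask for the best $\Phi$ that a
given measure admits.

There is a precise conjecture. Let $m$ be the barycenter of $\mu$ and set
$$
\Lambda_\mu(\theta)=\log\int_{\R^n}e^{\ip{\theta}{x-m}}\,d\mu .
$$
We write $\Lambda^*_\mu$ for its Legendre transform, $H(\nu|\mu)$ for relative entropy,
$W_L(\nu,\mu)$ for the infimum of $\E L(X-X')$ over all couplings of $\nu$ and $\mu$, and
$g\square L(x)=\inf_z\{g(z)+L(x-z)\}$. If $L$ is convex and the transportation inequality
\begin{equation}\label{TI}
W_L(\nu,\mu)\le H(\nu|\mu)\quad\mbox{for all probability measures }\nu
\end{equation}
holds, then $L\le\Lambda_\mu^*$ by Jensen's inequality. Lata{\l}a and Wojtaszczyk \cite{LW}
conjectured that this is the only obstruction: every symmetric convex measure should satisfy
\begin{equation}\label{IC}
\int_{\R^n}e^{g\square\Lambda_\mu^*(\cdot/C)}\,d\mu\int_{\R^n}e^{-g}\,d\mu\le1
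\end{equation}
for all bounded continuous $g$, with a universal constant $C$. The corresponding form of
(\ref{MLSI}), which we always understand for bounded Lipschitz $f$, is
\begin{equation}\label{opt}
\Ent_\mu(e^f)\le\int_{\R^n}\Lambda_\mu(C\nabla f)\,e^f\,d\mu .
\end{equation}

The conjecture was verified in \cite{LW} for product measures and for the balls of
$\ell_p^n$. Three of its consequences have recently been established in full generality.
These are the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}, which builds on work
of Song and Zhang), the log-Sobolev inequality for subgaussian convex measures \cite{OAI},
and the comparison of weak and strong moments \cite{Zh}. The first two concern quadratic
costs and the third concerns norms. To our knowledge (\ref{IC}) itself is open.

Let us explain the idea of this paper on the Brascamp--Lieb inequality \cite{BrL}
$$
\Var_\mu f\le\int_{\R^n}\ip{(D^2V)^{-1}\nabla f}{\nabla f}\,d\mu ,
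$$
where $V\in C^2$ and $D^2V>0$. In high dimension a typical point has some nearly flat
directions, and nothing in this inequality prevents $\nabla f$ from following them.
We claim that nevertheless
\begin{equation}\label{decBL}
\Var_\mu f\le2\int_{\R^n}\ip{M\nabla f}{\nabla f}\,d\mu,\qquad
M=\int_{\R^n}(D^2V)^{-1}\,d\mu ,
\end{equation}
whenever $M$ is finite. Indeed, let $X,Y$ be independent with law $\mu$, let $S=X+Y$, and
assume that $\E f(X)=0$. By symmetry $2\E[f(X)|S]=\E[f(X)+f(Y)|S]$. Hence $\E[f(X)|S]$ has
variance at most $\frac12\Var_\mu f$, and $\Var_\mu f\le2\,\E\Var(f(X)|S)$. Given $S$, the
potential of $X$ has Hessian $D^2V(X)+D^2V(Y)\ge D^2V(Y)$. So the Brascamp--Lieb inequality
gives
$$
\E\Var(f(X)|S)\le\E\ip{(D^2V(Y))^{-1}\nabla f(X)}{\nabla f(X)},
$$
and (\ref{decBL}) follows because $Y$ is independent of $X$.

The first step above is the maximal correlation bound of \cite{DKS}. Conditioning on a sum
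is also central in \cite{BBN}. Bounds for the Poincar\'e constant by the mean inverse of the
\emph{smallest eigenvalue} of $D^2V$ go back to Veysseire \cite{Vey}; see also \cite{CFG}.
In (\ref{decBL}) the whole matrix is averaged, and this is what removes the dimension.

Our main result (Theorem \ref{main}) is an entropic version of (\ref{decBL}). Roughly, it
says the following.

\vskip .1in
{\it If the local cost $\sup_v\{\ip{\theta}{v}-V(y+v)+V(y)+\ip{\nabla V(y)}{v}\}$ is
exponentially integrable in $y$ for each fixed $\theta$, then the logarithm of this integral
is an admissible $\Phi$ in {\rm(\ref{MLSI})}, up to universal constants.}
\vskip .1in

In Section 3 we show that this $\Phi$ is optimal for a large class of measures with no
symmetry or product structure. Recall that a function $w>0$ on $\R$ is an $A_2$ weight with
constant $A$ if $\int_Iw\cdot\int_Iw^{-1}\le A|I|^2$ for every bounded interval $I$. We call
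a convex function $\psi\in C^1(\R)$ \emph{$A$-regular} if $\psi'$ is locally absolutely
continuous and $\psi''$ is such a weight. For example, $|t|^\alpha$ is regular for
$1<\alpha<3$.

\begin{theorem}\label{ridge}
Let $\mu=e^{-V}dx$ be a probability measure with
$$
V(x)=\sum_{j=1}^N\psi_j(\ip{a_j}{x}),
$$
where $a_1,\dots,a_N\in\R^n$ are arbitrary and every $\psi_j$ is $A$-regular. Then
{\rm(\ref{IC})} and {\rm(\ref{opt})} hold with $C=C_0A^2$, where $C_0$ is universal.
\end{theorem}

The class includes gradient fields with interaction $|\varphi_x-\varphi_y|^\alpha$,
$1<\alpha<3$, on an arbitrary finite connected graph, pinned at one vertex. It also includes
the posterior distributions of $\ell_\alpha$-regression with an arbitrary design. In Section
4 we obtain two geometric applications.

\begin{theorem}\label{Lalpha}
Let $1<\alpha<\infty$ and let $(\R^n,\|\cdot\|)$ be isometric to a subspace of $L^\alpha$.
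There is a constant $C_\alpha$, depending only on $\alpha$, with the following properties.
\begin{itemize}
\item[1)] The measure $\mu=Z^{-1}e^{-\|x\|^\alpha}dx$ satisfies {\rm(\ref{IC})} and
{\rm(\ref{opt})} with $C=C_\alpha$.
\item[2)] Let $\xi$ be uniformly distributed on the unit ball of $\|\cdot\|$ and let
$p\ge2$. If $f$ is Lipschitz and $\nabla f$ takes values in a compact convex set $T$, then
$$
\|f(\xi)-\E f(\xi)\|_p\le C_\alpha\sup_{\theta\in T}\|\ip{\theta}{\xi}\|_p .
$$
\end{itemize}
\end{theorem}

Thus, for every norm on the gradient and at every level $p$, linear functions are the least
concentrated Lipschitz functions on an arbitrary central section of an $\ell_\alpha^N$ ball,
up to the factor $C_\alpha$.

\begin{theorem}\label{pert}
Let $1<\alpha\le2$ and let $U:\R^n\to\R\cup\{+\infty\}$ be even and convex. Every
probability measure of the form $Z^{-1}\exp(-\sum_i|x_i|^\alpha-U(x))\,dx$ satisfies
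{\rm(\ref{MLSI})} with the function {\rm(\ref{GGM})}, where $C_\alpha$ depends only on
$\alpha$.
\end{theorem}

For unconditional $U$ a comparison with the product measure is provided by the contraction
theorem of Kim and Milman \cite{KM}. For even $U$, Barthe and Klartag \cite{BK} obtained the
Poincar\'e inequality up to a logarithmic factor in $n$.

Of the three recent theorems mentioned above we use only \cite{OAI}, and only for the case
$\alpha\ge3$ of Theorem \ref{Lalpha}. We do not prove the conjecture in general. In
particular, our constants are not uniform as $\alpha\to1$ or $\alpha\to\infty$.

\section{Main result}

Throughout, $V:\R^n\to\R\cup\{+\infty\}$ is convex, so it is differentiable $\mu$-almost
everywhere. At a point $y$ of differentiability we set
$$
D_V(y,v)=V(y+v)-V(y)-\ip{\nabla V(y)}{v},\qquad
c(y,\theta)=\sup_v\{\ip{\theta}{v}-D_V(y,v)\}.
$$
The entropic Brascamp--Lieb inequality of Bobkov--Ledoux \cite{BL} and Gentil \cite{Gen}
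bounds $\Ent_\mu(e^f)$ by $\int c(x,-\nabla f(x))e^{f(x)}d\mu(x)$. We want to separate the two
arguments of $c$. Define
$$
\Gamma(y,\theta)=\sup_{0<|t|\le1}\frac{c(y,t\theta)}{|t|^{3/2}},\qquad
\Psi(\theta)=\log\int_{\R^n}e^{\Gamma(y,\theta)}\,d\mu(y).
$$
The function $\Psi$ is nonnegative, even and convex, and $\Psi(0)=0$.

\begin{theorem}\label{main}
Let $\mu$ be a convex measure for which $\Psi$ is finite on $\R^n$. Then {\rm(\ref{TI})}
holds with $L(v)=\Psi^*(v/6)$, and {\rm(\ref{MLSI})} holds with $\Phi(\theta)=\Psi(12\theta)$.
\end{theorem}

We need some standard facts. If $L$ is convex and even, the gluing lemma gives
\begin{equation}\label{triangle}
W_{L(\cdot/2)}(\nu_1,\nu_2)\le\tfrac12W_L(\nu_1,\nu_3)+\tfrac12W_L(\nu_2,\nu_3).
\end{equation}
We often use the Gibbs inequality $\int g\,d\nu\le H(\nu|\mu)+\log\int e^gd\mu$. Let us call
a cost $L$ \emph{smooth} if $L\in C^\infty$ and $\delta I\le D^2L\le\delta^{-1}I$ for some
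$\delta>0$. The next lemma is the known ``above the tangent'' inequality (see \cite{CE} and
\cite{CGH}). We recall the proof in the form needed here.

\begin{lemma}\label{tangent}
Let $\pi=e^{-U}dx$ be a convex probability measure, and let $\rho=e^g\pi$ be a probability
measure with $g$ bounded and Lipschitz. Let $\nu$ have a finite second moment and
$H(\nu|\pi)<\infty$. If $\mathcal T$ is the optimal map from $\rho$ to $\nu$ for a smooth
cost, and $v(x)=\mathcal T(x)-x$, then
$$
H(\rho|\pi)+\int\bigl[\ip{\nabla g(x)}{v(x)}+D_U(x,v(x))\bigr]\,d\rho(x)\le H(\nu|\pi).
$$
\end{lemma}

\begin{proof}
The map $\mathcal T$ exists and is approximately differentiable almost everywhere, and its
differential has nonnegative eigenvalues \cite[Section 6.2]{AGS}. For $0<t<1$ the map
$x\mapsto x+tv(x)$ is injective on a set of full measure. Indeed, if two points had the same
image, then exchanging their targets would replace their displacements $v,v'$ by
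$(1-t)v+tv'$ and $tv+(1-t)v'$, which strictly lowers the cost.

Let $\rho_t$ be the image of $\rho$ under this map. The change of variables formula and the
inequality $\det((1-t)I+tD\mathcal T)\ge(\det D\mathcal T)^t$ give
$$
\int\rho_t\log\rho_t\,dx\le(1-t)\int\rho\log\rho\,dx+t\int\nu\log\nu\,dx .
$$
Also $H(\rho_t|\pi)\ge\int g\,d\rho_t$ and $H(\rho|\pi)=\int g\,d\rho$. Therefore
\begin{multline*}
\int\frac{g(x+tv)-g(x)}{t}\,d\rho+\int\frac{(1-t)U(x)+tU(x+v)-U(x+tv)}{t}\,d\rho\\
\le H(\nu|\pi)-H(\rho|\pi).
\end{multline*}
Let $t\to0$, using dominated convergence in the first integral and Fatou's lemma in the
second.
\end{proof}

\begin{lemma}\label{conseq}
Suppose that a convex measure $\mu$ satisfies {\rm(\ref{TI})}, where $L\ge0$ is even, convex
and lower semicontinuous, and $L(0)=0$. Then the following hold.
\begin{itemize}
\item[1)] If $f$ is Lipschitz and $\nabla f$ lies almost everywhere in a compact convex set
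$T$, then $\log\int e^fd\mu\le\int f\,d\mu+\sup_TL^*$.
\item[2)] $\int e^{g\square L(\cdot/2)}d\mu\int e^{-g}d\mu\le1$ for all bounded continuous $g$.
\item[3)] Inequality {\rm(\ref{MLSI})} holds with $\Phi(\theta)=L^*(2\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
1) We have $f(x)-f(x')\le L(x-x')+\sup_TL^*$. Hence
$\int f\,d\nu-H(\nu|\mu)\le\int f\,d\mu+\sup_TL^*$ for every compactly supported $\nu$.
Take the supremum over $\nu$.

2) By (\ref{triangle}), $W_{L(\cdot/2)}(\nu_1,\nu_2)\le H(\nu_1|\mu)+H(\nu_2|\mu)$. Choose
$\nu_1$ and $\nu_2$ proportional to $e^{g\square L(\cdot/2)}\mu$ and $e^{-g}\mu$.

3) Assume that $\rho=e^f\mu$ is a probability measure and set $H=H(\rho|\mu)$. The function
$L_\varepsilon=(L^*+\varepsilon|\cdot|^2)^*$ has a Lipschitz gradient, and
$L_\varepsilon\le L$. By mollification we find, for each $\delta>0$, a smooth cost between
$L_\varepsilon$ and $L_\varepsilon+\delta(1+|\cdot|^2)$. Its optimal map from $\rho$ to $\mu$
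satisfies $\int L_\varepsilon(v)\,d\rho\le H+O(\delta)$. Lemma \ref{tangent} with
$\pi=\nu=\mu$ and the Young inequality give
$$
H\le\int\ip{\nabla f}{-v}\,d\rho\le\frac12\int L_\varepsilon^*(2\nabla f)\,d\rho
+\frac12H+O(\delta).
$$
Let $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote by $(X,Y)$ the coordinates on $\R^n\times\R^n$ and let $S=X+Y$. Under $\mu\otimes\mu$,
the conditional law of $X$ given $S=s$ is the convex measure
$$
\pi_s=Z_s^{-1}e^{-V(x)-V(s-x)}\,dx .
$$
Let $P$ be a law of $(X,Y)$ with $H(P|\mu\otimes\mu)<\infty$, and let $\lambda$ be the law of
$S$ under $P$. Let $P_0$ be the law under which $S\sim\lambda$ and $X$ has conditional law
$\pi_S$. It depends on $P$ only through $\lambda$. With $h_0=H(\lambda|\mu*\mu)$, the chain
rule gives
\begin{equation}\label{chain}
H(P|\mu\otimes\mu)=H(P|P_0)+h_0 .
\end{equation}
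We will show that the laws $P^X$ and $P_0^X$ of $X$ satisfy
\begin{equation}\label{claim}
W_{\Psi^*(\cdot/3)}(P^X,P_0^X)\le H(P|\mu\otimes\mu).
\end{equation}

{\bf Step 1.} Entropy on the fibers. Let $u$ be a bounded Lipschitz function of $x$ and let
$0<t\le1$. Let $P_t$ be the law under which $S\sim\lambda$ and the conditional law of $X$ is
proportional to $e^{tu}\pi_S$. Set $h_t=H(P_t|P_0)<\infty$. We claim that
\begin{equation}\label{fiber}
h_t\le\frac{t^{3/2}}2\bigl(\E_{P_t}\Psi(3\nabla u(X))+h_0\bigr).
\end{equation}
The potential $U_s$ of $\pi_s$ satisfies $D_{U_s}(x,v)\ge D_V(s-x,-v)$. Apply Lemma
\ref{tangent} with $\pi=\nu=\pi_s$, bound $\ip{t\nabla u}{-v}-D_V(s-x,-v)$ by its supremum
over $v$, and integrate in $s$. We obtain
$$
h_t\le\E_{P_t}c(Y,t\nabla u(X))\le(t/3)^{3/2}\,\E_{P_t}\Gamma(Y,3\nabla u(X)).
$$
By the definition of $\Psi$, the function
$\exp\{\Gamma(y,3\nabla u(x))-\Psi(3\nabla u(x))\}$ has integral $1$ with respect to
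$\mu\otimes\mu$. The Gibbs inequality and (\ref{chain}), applied to $P_t$, yield
$$
\E_{P_t}\Gamma(Y,3\nabla u(X))\le\E_{P_t}\Psi(3\nabla u(X))+h_t+h_0 .
$$
Since $(t/3)^{3/2}\le t^{3/2}/3\le1/3$, the term $h_t$ can be absorbed, and (\ref{fiber})
follows.

{\bf Step 2.} Proof of (\ref{claim}). We run the Hamilton--Jacobi argument of \cite{BGL} on
all fibers at once. For $\delta>0$ let $L_\delta=(\Psi(3\,\cdot)+\delta|\cdot|^2)^*$. This is
a finite superlinear convex function. For a bounded Lipschitz function $g$ put
$$
Q_\tau g(x)=\inf_z\Bigl\{g(z)+\tau L_\delta\Bigl(\frac{x-z}\tau\Bigr)\Bigr\},\qquad
u_t=Q_{\sqrt t}\,g .
$$
The function $Q_\tau g(x)$ is bounded and Lipschitz in $(\tau,x)$. Almost everywhere it
satisfies $\partial_\tau Q_\tau g+L_\delta^*(\nabla Q_\tau g)\le0$. Hence
$$
\partial_tu_t\le-\frac1{2\sqrt t}\,\Psi(3\nabla u_t)\quad\mbox{a.e.}
$$
Consider
$$
F(t)=\frac1t\int\log\Bigl(\int e^{tu_t}\,d\pi_s\Bigr)\,d\lambda(s).
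$$
This function is locally Lipschitz on $(0,1]$, and $F(0+)=\E_{P_0}g(X)$. Let $P_t$ and $h_t$
be as in Step 1 with $u=u_t$. The law of $X$ under $P_t$ is absolutely continuous. So for
almost every $t$ we get from (\ref{fiber})
$$
F'(t)=\frac{h_t}{t^2}+\E_{P_t}\partial_tu_t(X)\le\frac{h_0}{2\sqrt t}.
$$
Thus $F(1)\le\E_{P_0}g(X)+h_0$. The Gibbs inequality on each fiber gives
$\E_Pu_1(X)\le H(P|P_0)+F(1)$. By (\ref{chain}) we conclude that
$$
\int g\square L_\delta\,dP^X-\int g\,dP_0^X\le H(P|\mu\otimes\mu).
$$
By the Kantorovich duality, $W_{L_\delta}(P^X,P_0^X)\le H(P|\mu\otimes\mu)$. As
$\delta\downarrow0$, the costs $L_\delta$ increase to $\Psi^*(\cdot/3)$, and the optimal
transportation costs converge \cite[Chapter 1]{Vil}. This proves (\ref{claim}).

{\bf Step 3.} Exchange of $X$ and $Y$. Let $H(\nu|\mu)<\infty$. The laws $\nu\otimes\mu$ and
$\mu\otimes\nu$ both have entropy $H(\nu|\mu)$ with respect to $\mu\otimes\mu$. They give the
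same law of $S$, and therefore the same $P_0$. By (\ref{claim}), both $\nu$ and $\mu$ can be
transported to $P_0^X$ at $\Psi^*(\cdot/3)$-cost at most $H(\nu|\mu)$. Now (\ref{triangle})
gives (\ref{TI}) with $L=\Psi^*(\cdot/6)$. The second assertion follows from Lemma
\ref{conseq}.
\end{proof}

\section{Sharp estimates for sums of ridge functions}

To apply Theorem \ref{main} we have to estimate an exponential moment of a sum of dependent
terms. We will dominate this sum by a function whose mean involves only one-dimensional
marginals and whose Lipschitz constant is small. Theorem \ref{main} itself then controls the
exponential moment.

Let $\psi$ be $A$-regular and let $w=\psi''$. We write $w(I)=\int_Iw$ and
$w^{-1}(I)=\int_Iw^{-1}$. If $E\subset I$ are intervals, then
$|E|^2\le w(E)w^{-1}(I)\le A|I|^2w(E)/w(I)$. That is,
\begin{equation}\label{doubling}
w(I)\le A\,\frac{|I|^2}{|E|^2}\,w(E).
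\end{equation}
In particular, $w([s,2s])\ge w([0,2s])/(4A)$, and similarly on the negative half-line. So
$w$ has infinite mass on both half-lines, and $\psi$ is superlinear. Also, $\psi$ has at most
cubic growth by (\ref{doubling}).

For $b\ge0$ define $r(y,b)\ge0$ by
$$
w\bigl([y-r(y,b),\,y+r(y,b)]\bigr)=b .
$$
This is a version of the critical radius used for Schr\"odinger operators \cite{Shen}.
Clearly $r(\cdot,b)$ is $1$-Lipschitz. Let $c_\psi$ and $\Gamma_\psi$ be the functions $c$ and
$\Gamma$ built from the one-dimensional potential $\psi$.

\begin{lemma}\label{local}
For all $y,b\in\R$ one has $\Gamma_\psi(y,b)\le\frac{|b|}{12}\,r(y,576A|b|)$.
\end{lemma}

\begin{proof}
Let $b\ne0$ and $0<|t|\le1$. The supremum defining $c_\psi(y,tb)$ is attained at the point
$v$ with $\psi'(y+v)-\psi'(y)=tb$, and $c_\psi(y,tb)\le|tb|\,|v|$. The segment between $y$ and
$y+v$ has $w$-mass $|tb|$. Put $R=12|v|/\sqrt{|t|}$. By (\ref{doubling}),
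$w([y-R,y+R])\le576A|b|$. Hence $R\le r(y,576A|b|)$, and
$c_\psi(y,tb)\le|t|^{3/2}|b|R/12$.
\end{proof}

A real log-concave random variable with mean $m$ and variance $\sigma^2>0$ has a density $q$
satisfying
\begin{equation}\label{density}
q(y)\le\frac C\sigma\,e^{-\kappa|y-m|/\sigma}.
\end{equation}
Here and below $\kappa$, $C$, $C_1$ are positive universal constants, and the value of $C$
may change from line to line.

\begin{lemma}\label{mean}
Let $Y$ be a nondegenerate real log-concave random variable and let
$J(v)=\E[\psi(Y+v)+\psi(Y-v)-2\psi(Y)]$. Then for every $b>0$
$$
b\,\E r(Y,b)\le J^*(C_1Ab).
$$
\end{lemma}

\begin{proof}
It suffices to find $v>0$ such that
\begin{equation}\label{twobounds}
\E r(Y,b)\le CAv,\qquad J(v)\le CAbv,
\end{equation}
for then $J^*(2CAb)\ge2CAbv-J(v)\ge CAbv\ge b\,\E r(Y,b)$. Note that
\begin{equation}\label{Jform}
J(v)=\E\int(v-|z|)_+\,w(Y+z)\,dz\le v\,\E w([Y-v,Y+v]).
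\end{equation}
Set $I(\ell)=[m-\ell,m+\ell]$ and $B=w(I(\sigma))$.

Suppose first that $b\ge B$. Take $v=r(m,b)\ge\sigma$. Then
$\E r(Y,b)\le v+\E|Y-m|\le2v$. By (\ref{doubling}),
$$
\E w([Y-v,Y+v])\le\E w\bigl(I(v+|Y-m|)\bigr)\le Ab\,\E\Bigl(1+\frac{|Y-m|}v\Bigr)^2\le4Ab .
$$
So (\ref{twobounds}) holds.

Now suppose that $b<B$, and take $v=\sigma b/B<\sigma$. By (\ref{density}) and
(\ref{doubling}),
\begin{align*}
\E w([Y-v,Y+v])&=\int w(z)\,\P(|Y-z|\le v)\,dz\\
&\le\frac{Cv}\sigma\sum_{k\ge1}e^{-\kappa k}w(I(k\sigma))\le\frac{CAvB}\sigma=CAb .
\end{align*}
This gives the second bound in (\ref{twobounds}). For the first one, fix $k\ge1$. Since
$w(I(k\sigma))\ge B>b$, we can split $I(k\sigma)$ into intervals $E_i$ with
$b\le w(E_i)\le2b$. On $E_i$ we have $r(\cdot,b)\le|E_i|$. Therefore
\begin{align*}
\int_{I(k\sigma)}r(y,b)\,dy&\le\sum_i|E_i|^2\le\sum_iw(E_i)\,w^{-1}(E_i)\\
&\le2b\,w^{-1}(I(k\sigma))\le\frac{8Ak^2\sigma^2b}{B}=8Ak^2\sigma v .
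\end{align*}
By (\ref{density}), $\E r(Y,b)\le CAv\sum_kk^2e^{-\kappa k}$. The proof is complete.
\end{proof}

We can now prove a statement that allows an arbitrary additional convex term.

\begin{theorem}\label{general}
Let the nonzero vectors $a_1,\dots,a_N$ span $\R^n$, let the $\psi_j$ be $A$-regular, and let
$U:\R^n\to\R\cup\{+\infty\}$ be convex. Suppose that $\mu=e^{-V}dx$ is a probability measure,
where $V=\sum_j\psi_j(\ip{a_j}{\cdot})+U$. For $Y\sim\mu$ set $Y_j=\ip{a_j}{Y}$ and
$$
J_j(u)=\E[\psi_j(Y_j+u)+\psi_j(Y_j-u)-2\psi_j(Y_j)],\qquad J(v)=\sum_jJ_j(\ip{a_j}{v}).
$$
Then {\rm(\ref{TI})} holds with $L(v)=J\bigl(v/(CA^2)\bigr)$.
\end{theorem}

\begin{proof}
The functions $J_j$ are finite, even, convex and superlinear, and they vanish at zero. Hence
$J^*$ is finite and superlinear, and
$$
J^*(\theta)=\min\Bigl\{\sum_jJ_j^*(b_j):\ \sum_jb_ja_j=\theta\Bigr\}.
$$
Put $K=576\,C_1A^2$. Given $\theta$, choose a decomposition $\theta=\sum_jb_ja_j$ with
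$\sum_jJ_j^*(Kb_j)=J^*(K\theta)$. Define
$$
h_\theta(y)=\frac1{12}\sum_j|b_j|\,r_j\bigl(\ip{a_j}{y},576A|b_j|\bigr),
$$
where $r_j$ is the radius associated with $\psi_j$. This function has three properties.

First, $D_V(y,v)\ge\sum_jD_{\psi_j}(\ip{a_j}{y},\ip{a_j}{v})$. So Lemma \ref{local} gives
$$
\Gamma(y,\theta)\le\sum_j\Gamma_{\psi_j}(\ip{a_j}{y},b_j)\le h_\theta(y).
$$
Second, every $Y_j$ is log-concave. So Lemma \ref{mean} gives
$$
\E h_\theta(Y)\le\sum_jJ_j^*(Kb_j)=J^*(K\theta).
$$
Third, $h_\theta$ is Lipschitz, and almost everywhere
$12\nabla h_\theta=\sum_j\varepsilon_jb_ja_j$ with $|\varepsilon_j|\le1$. Consequently
$$
J^*(12K\nabla h_\theta)\le J^*(K\theta).
$$

Since $V$ is superlinear, $e^{h_\theta}$ is $\mu$-integrable. Thus $\Psi$ is finite, hence
continuous, and Theorem \ref{main} applies. Fix $p>0$. Let
$$
T=\{\theta:J^*(K\theta)\le p\},\qquad M=\max_T\Psi<\infty .
$$
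For $\theta\in T$, the gradient of $h_\theta$ lies in the compact convex set $T/12$. By
Theorem \ref{main} and part 1) of Lemma \ref{conseq},
$$
\Psi(\theta)\le\log\E e^{h_\theta(Y)}\le\E h_\theta(Y)+\sup_{\theta'\in T}\Psi(\theta'/2)
\le p+\frac M2 .
$$
Hence $M\le2p$. As $p$ is arbitrary, we have proved that
$$
\Psi(\theta)\le2J^*(K\theta)\le J^*(2K\theta)\quad\mbox{for all }\theta .
$$
Equivalently, $\Psi^*(v)\ge J(v/(2K))$. One more application of Theorem \ref{main} gives
(\ref{TI}) with $L(v)=J(v/(12K))$.
\end{proof}

{\bf Proof of Theorem \ref{ridge}.} The $a_j$ span $\R^n$ because $e^{-V}$ is integrable.
Zero vectors contribute only a constant to $V$. So Theorem \ref{general} applies with
constant $U$. Let $\mu_v$ be the law of $Y+v$. Then $H(\mu_v|\mu)=\E[V(Y+v)-V(Y)]$, and the
Gibbs inequality for linear functions gives
\begin{equation}\label{shift}
\Lambda^*_\mu(v)\le H(\mu_v|\mu)\le H(\mu_v|\mu)+H(\mu_{-v}|\mu)=J(v).
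\end{equation}
In particular, $J^*\le\Lambda_\mu$. Now (\ref{IC}) and (\ref{opt}) follow from parts 2) and 3)
of Lemma \ref{conseq}. \qed

\begin{remark}
{\rm Since (\ref{TI}) forces $L\le\Lambda_\mu^*$, we have also identified the optimal cost:
$$
J\Bigl(\frac v{CA^2}\Bigr)\le\Lambda_\mu^*(v)\le J(v).
$$
So for these measures, up to a constant dilation, no perturbation of given entropy moves mass
further than a translation does.}
\end{remark}

\section{Application to subspaces of $L^\alpha$}

In this section $C_\alpha$ and $c_\alpha$ denote positive constants that depend only on
$\alpha$. We begin with the inequality (\ref{GGM}).

\vskip .1in
{\bf Proof of Theorem \ref{pert}.} Apply Theorem \ref{general} with $a_j=e_j$ and
$\psi_j(t)=|t|^\alpha$. The density $e^{-|t|^\alpha}$ is a Gaussian mixture. Eskenazis, Nayar
and Tkocz \cite{ENT} proved that symmetric convex sets are positively correlated under
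products of Gaussian mixtures. We apply this to the slab $\{|x_j|\le1\}$ and to the level sets
of $U$. It follows that $\P(|Y_j|\le1)$ is at least its value for $U=0$, which is bounded
below. By the equality in (\ref{Jform}),
$$
J_j(u)\ge\alpha(\alpha-1)\,\P(|Y_j|\le1)\,u^2(1+|u|)^{\alpha-2}\ge
c_\alpha\min(u^2,|u|^\alpha).
$$
Hence $J_j^*(b)\le C_\alpha(b^2+|b|^\beta)$, and it remains to use part 3) of Lemma
\ref{conseq}. \qed
\vskip .1in

For $\alpha\ge3$ the weight $|t|^{\alpha-2}$ vanishes too fast at the origin to belong to
$A_2$. In this range we use the following theorem from \cite{OAI} (the main theorem there and
its transportation corollary). If a centered convex measure $\mu$ satisfies
$\int e^{\ip{\theta}{x}^2/a^2}d\mu\le2$ for all unit vectors $\theta$, then
$W_2^2(\nu,\mu)\le Ca^2H(\nu|\mu)$ for all $\nu$ with a finite second moment. By the usual
equivalence of subgaussian conditions, there is a universal constant $C_2\ge1$ such that
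\begin{equation}\label{T2}
\Lambda_\mu\le\frac K4|\cdot|^2\quad\Longrightarrow\quad W_2^2(\nu,\mu)\le C_2K\,H(\nu|\mu).
\end{equation}

\begin{lemma}\label{large}
Let $\alpha\ge2$, let $V=\sum_j|\ip{a_j}{\cdot}|^\alpha+{\rm const}$, and define $J$ as in
Theorem \ref{general}. Then {\rm(\ref{TI})} holds with $L(v)=J(v/C_\alpha)$.
\end{lemma}

\begin{proof}
Let $\sigma_j^2=\E Y_j^2$. After a linear change of variables we may assume that
$$
|v|^2=\sum_j\sigma_j^{\alpha-2}\ip{a_j}{v}^2\quad\mbox{for all }v .
$$
For $\psi(t)=|t|^\alpha$, the quantity $D_\psi(y,u)$ is comparable to
$|y|^{\alpha-2}u^2+|u|^\alpha$, with constants depending on $\alpha$. By (\ref{density}),
$\E|Y_j|^{\alpha-2}\le C_\alpha\sigma_j^{\alpha-2}$. Hence
\begin{equation}\label{Jup}
J(v)\le C_\alpha\Bigl(|v|^2+\sum_j|\ip{a_j}{v}|^\alpha\Bigr).
\end{equation}
Let $K$ be the smallest number such that $\Lambda_\mu\le\frac K4|\cdot|^2$. It is finite,
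because $V$ grows at least quadratically. We have to bound it in terms of $\alpha$.

Let $H=H(\nu|\mu)<\infty$. Then $\nu$ has a finite second moment. Let $\mathcal T$ be the
Brenier map from $\mu$ to $\nu$, and put $Z=\mathcal T(Y)-Y$ and $Z_j=\ip{a_j}{Z}$. Lemma
\ref{tangent} with $g=0$ and (\ref{T2}) give two bounds for the same coupling:
\begin{equation}\label{both}
\sum_j\E\bigl[|Y_j|^{\alpha-2}Z_j^2+|Z_j|^\alpha\bigr]\le C_\alpha H,\qquad
\E|Z|^2\le C_2KH .
\end{equation}
Fix $\eta>0$ and split $\E Z_j$ according to whether $|Y_j|>\eta\sigma_j$. By (\ref{density}),
$\P(|Y_j|\le\eta\sigma_j)\le C\eta$. So the Cauchy inequality yields
$$
\sigma_j^{\alpha-2}(\E Z_j)^2\le2\eta^{2-\alpha}\,\E\bigl[|Y_j|^{\alpha-2}Z_j^2\bigr]
+2C\eta\,\sigma_j^{\alpha-2}\,\E Z_j^2 .
$$
Sum over $j$, use (\ref{both}), and take $\eta=1/(4CC_2)$. Since $\E Z$ is the barycenter of
$\nu$, we obtain
$$
\Bigl|\int x\,d\nu\Bigr|^2\le\Bigl(C_\alpha+\frac K2\Bigr)H(\nu|\mu).
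$$
For $\nu$ proportional to $e^{\ip{\theta}{x}}\mu$ we have
$\Lambda_\mu(\theta)=\ip{\theta}{\int x\,d\nu}-H(\nu|\mu)$. Therefore
$\Lambda_\mu(\theta)\le\frac14(C_\alpha+K/2)|\theta|^2$. By the minimality of $K$ we get
$K\le2C_\alpha$. Now (\ref{Jup}) and (\ref{both}) show that $\E J(Z)\le C_\alpha H$, and the
claim follows by the convexity of $J$.
\end{proof}

{\bf Proof of Theorem \ref{Lalpha}.} 1) Suppose first that
$\|x\|^\alpha=\sum_{j\le N}|\ip{a_j}{x}|^\alpha$. For $1<\alpha<3$ apply Theorem \ref{ridge}.
For $\alpha\ge3$ apply Lemma \ref{large}, inequality (\ref{shift}) and Lemma \ref{conseq}.

In the general case, approximate a basis of the subspace by simple functions. This gives norms
of the above form converging to $\|\cdot\|$ uniformly on the sphere. The corresponding measures
$\mu_k$ converge to $\mu$ in total variation. The finite convex functions $\Lambda_{\mu_k}$ and
$\Lambda^*_{\mu_k}$ converge locally uniformly, and the latter are uniformly coercive. Hence
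(\ref{IC}) and (\ref{opt}) pass to the limit.

2) We may assume that $T$ is symmetric. Put $s=\sup_{\theta\in T}\|\ip{\theta}{\xi}\|_p$ and
$\mathcal N(x)=\sup_{\theta\in T}\ip{\theta}{x}$. Then $|f(x)-f(x')|\le\mathcal N(x-x')$.
Lata{\l}a and Nayar \cite{LN} proved that for every random vector $\xi$ in $\R^n$ and every
$p\ge2$
\begin{equation}\label{LN}
\|\mathcal N(\xi)\|_p\le C\sqrt{\frac{n+p}p}\;s .
\end{equation}
If $p>n$, this already gives $\|f(\xi)-f(0)\|_p\le Cs$. So let $p\le n$.

Let $R>0$ be independent of $\xi$, with $R^\alpha$ a Gamma variable of shape $n/\alpha+1$,
normalized to have mean $1$. Then the law $\tilde\mu$ of $X=R\xi$ is a dilate of $\mu$, so it
satisfies (\ref{IC}) with the same constant. The standard moment bound for Gamma variables
gives
$$
\|R-1\|_p\le\|R^\alpha-1\|_p\le C_\alpha\sqrt{p/n}.
$$
Together with (\ref{LN}) this implies
\begin{equation}\label{radial}
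\|f(X)-f(\xi)\|_p\le\|R-1\|_p\,\|\mathcal N(\xi)\|_p\le C_\alpha s .
\end{equation}
Moreover, $\|\ip{\theta}{X}\|_p\le C_\alpha s$ for $\theta\in T$. The moments of a symmetric
log-concave random variable $\zeta$ satisfy $\|\zeta\|_k\le C\max(1,k/p)\|\zeta\|_p$.
Expanding the exponential, we find that $\Lambda_{\tilde\mu}(c_\alpha p\,\theta/s)\le p$ for
all $\theta\in T$.

Now let $t=c_\alpha'p/s$ with $c'_\alpha$ sufficiently small, and let $g$ be a truncation of
$\pm tf$. Then the infimum convolution in (\ref{IC}) is at least $g-p$. Applying (\ref{IC})
and Jensen's inequality, and removing the truncation, we obtain
$$
\E e^{\pm t(f(X)-\E f(X))}\le e^p .
$$
Hence $\|f(X)-\E f(X)\|_p\le Cp/t\le C_\alpha s$. Combining this with (\ref{radial})
completes the proof. \qed

\end{document}
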